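\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\ov}{\overline}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\CZ}{\mathcal{C}_{\mathbb{Z}}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title{A proof of Lecouvey's charge conjecture for the root system $C_{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey defined a charge on Kashiwara-Nakashima tableaux by means of a
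cocyclage operation and conjectured that it computes the Kostka-Foulkes
polynomials of type $C_n$. We prove this conjecture for every rank, every shape
and every dominant weight. We first show that the symplectic cocyclage lifts a
cocyclage of type $A$. We then obtain a bijection between symplectic tableaux
and rigged configurations which sends the charge to the exponent of a known
fermionic formula.
\end{abstract}

\section{Introduction}

Let $\lambda$ and $\mu$ be dominant weights of a root system with Weyl group
$W$. The Kostka-Foulkes polynomial
\[
K_{\lambda,\mu}(q)=\sum_{\sigma\in W}(-1)^{l(\sigma)}
[x^{\sigma(\lambda+\rho)-(\mu+\rho)}]\prod_{\alpha>0}\frac{1}{1-qx^{\alpha}}
\]
is Lusztig's $q$-analogue of the multiplicity of $\mu$ in the irreducible module
of highest weight $\lambda$ \cite{Lus}. Its coefficients are nonnegative. For
type $A$, Lascoux and Sch\"utzenberger \cite{LS} explained this by a statistic on
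semistandard tableaux, the charge, which counts the cocyclages leading from a
tableau to the tableau whose shape equals its weight.

For type $C_n$, Lecouvey \cite{Lec05} established a Morris type recurrence and
used it to compute $K_{\lambda,\mu}(q)$ when $\lambda$ is a row. In the same
article he defined a cocyclage and a charge $\ch_n$ on the symplectic tableaux of
Kashiwara and Nakashima, and conjectured that
\begin{equation}\label{main}
K_{\lambda,\mu}(q)=\sum_{T\in B(\lambda)_{\mu}}q^{\ch_n(T)},
\end{equation}
where $B(\lambda)_\mu$ is the set of these tableaux of shape $\lambda$ and weight
$\mu$. Do\l\k{e}ga, Gerber and Torres \cite{DGT} proved (\ref{main}) when
$\lambda$ is a row. The case where $\lambda$ is a column and $\mu=0$ follows from
the work of Lecouvey and Lenart \cite{LL}. To our knowledge the conjecture was
open for general shapes, even for $\mu=0$. Positive formulas based on other
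statistics have been found in the meantime: for $\mu=0$ in \cite{LL}, for $n=2$
by Patimo and Torres \cite{PT}, and for all $\lambda,\mu$, in terms of the energy
of Kirillov-Reshetikhin crystals, by Choi, Kim and Lee \cite{CKL} and by Gerber,
Ion, Lecouvey and Lenart \cite{GILL}.

In this article we prove (\ref{main}) for all $n$, $\lambda$ and $\mu$ (Theorem
\ref{th_main}). We attach to a symplectic tableau $T$ a tableau $S$ of type $A$
with the same shape, together with a vector of integers $d$. The cocyclage of $T$
becomes the ordinary cocyclage of $S$, and the number of cocyclages becomes an
energy. The requirement that $T$ be a tableau of rank $n$ imposes inequalities on
$d$, which turn out to be those defining rigged configurations of type
$A^{(2)}_{2g-1}$. This yields a bijection from $B(\lambda)_\mu$ to these rigged
configurations. As a by-product we determine all the cyclage graphs of weight $0$
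(Corollary \ref{cor_graph}).

Two substantial results are quoted. One is the fermionic formula for
$K_{\lambda,\mu}(q)$ which follows from \cite{GILL} and from the $X=M$ theorem of
Okado, Schilling and Scrimshaw \cite{OSS}. The other is the bijection of Kirillov,
Schilling and Shimozono \cite{KSS}. The pair $(S,d)$ is read off a periodic growth
diagram in the sense of Fomin \cite{Fom} and of Sagan and Stanley \cite{SS}. Such
diagrams were studied as soliton systems by Imamura, Mucciconi and Sasamoto
\cite{IMS} and, for the column insertion rule that occurs here, by these authors
and Scrimshaw \cite{IMSS}, who linearize the dynamics and relate it to the
box-ball system. Paragraphs \ref{par_growth} and \ref{par_col} are close to that
work, although we prove what we need directly. The idea of reading rigged
configurations as soliton data goes back to \cite{KOSTY}. What is new here is the
link with the symplectic cocyclage, with admissibility and with the charge.

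Section \ref{sec_back} recalls the definition of $\ch_n$ and states the quoted
results. Section \ref{sec_A} relates cocyclage and energy in type $A$. In Section
\ref{sec_lab} we construct $(S,d)$ for words of weight $0$. In Section
\ref{sec_main} we pass to arbitrary weights and prove (\ref{main}).

\section{Background}\label{sec_back}

\subsection{Symplectic tableaux}

Throughout, $\lambda$ and $\mu$ are partitions with at most $n$ parts, $\lambda'$
is the conjugate of $\lambda$, and $r$ is the number of nonzero parts of $\mu$.
Let $\mathcal{C}_n=\{\ov n<\dots<\ov 1<1<\dots<n\}$. We say that the letters $i$
and $\ov i$ have \emph{index} $i$. The weight of a word at the index $i$ is its
number of letters $\ov i$ minus its number of letters $i$. A word has weight $\mu$
if its weight is $\mu_j$ at the index $n+1-j$ for $1\le j\le n$, and $0$ at every
other index.

A column $C$ is a strictly increasing sequence of letters. Let $z_1<\dots<z_k$ be
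the indices which occur twice in $C$. The column is $n$-admissible if there are
indices $t_1<\dots<t_k\le n$, not occurring in $C$, with $t_i>z_i$. Take the $t_i$
as small as possible. Replacing each $z_i$ by $t_i$ gives a column $rC$, and
replacing each $\ov z_i$ by $\ov t_i$ gives a column $lC$. A filling
$T=C_1\cdots C_g$ of a Young diagram by letters of $\mathcal{C}_n$ is an
$n$-symplectic tableau if its columns are $n$-admissible and each pair
$rC_i\,lC_{i+1}$ has weakly increasing rows. The rows of $T$ then weakly increase.
Its reading is $\w(T)=\w(C_g)\cdots\w(C_1)$, each column being read downwards. The
$n$-symplectic tableaux of shape $\lambda$ form the crystal $B(\lambda)$
\cite{KN}, so that
\begin{equation}\label{card}
K_{\lambda,\mu}(1)=\mathrm{card}\,B(\lambda)_\mu .
\end{equation}
A symplectic tableau is a tableau which is $n$-symplectic for some $n$.

These notions, and the plactic relations below, are invariant when all indices and
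$n$ are increased by $1$. We may therefore allow every integer as an index. We
write $\CZ$ for the resulting alphabet, in which barred letters are smaller than
unbarred ones, and $\ov i<\ov j$ when $i>j$.

For $i\in\mathbb{Z}$, give the sign $+$ to the letters $\ov{i+1},i$ of a word $w$
and the sign $-$ to the letters $\ov i,i+1$. Cancel factors $+-$ until
$-^{a}+^{b}$ remains, and put $\varepsilon_i(w)=a$. The operator $\tf_i$ changes
the leftmost remaining $+$ by $\ov{i+1}\mapsto\ov i$ or $i\mapsto i+1$, the
operator $\te_i$ is its inverse, and $s_i(w)$ is $\tf_i^{\,b-a}(w)$ or
$\te_i^{\,a-b}(w)$ according to the sign of $b-a$. (The operator attached to the
long simple root will not be needed.) For $i<n$ these operators preserve the
readings of $n$-symplectic tableaux on $\CZ$. They all preserve the set of
\emph{ascents} of a word, that is, of positions where a letter is followed by a
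strictly greater one. Finally $s_i$ commutes with the rotation $\xi$ defined by
$\xi(xu)=ux$, where $x$ is a letter \cite{Lec05}.

\subsection{Cocyclage and charge}\label{par_charge}

To a factor $abx$ with $a<b$ and $x\le b$, exactly one of the following
\emph{plactic moves} applies:
\[
\begin{array}{lll}
\mathrm{(R1)} & abx\to bax & \text{if } a<x \text{ and } b\neq\ov a,\\
\mathrm{(R2)} & abx\to axb & \text{if } x\le a \text{ and } b\neq\ov x,\\
\mathrm{(R3)} & \ov b\,b\,x\to (b+1)\,\ov{(b+1)}\,x & \text{if } \ov b\le x\le b,\\
\mathrm{(R4)} & a\,b\,\ov b\to a\,\ov{(b-1)}\,(b-1) & \text{if } \ov b<a<b.
\end{array}
\]
They commute with the $\te_i$ and $\tf_i$ \cite{Lec02}. On three unbarred letters,
or three barred letters, they are the usual Knuth moves.

A letter $x$ is inserted in a symplectic tableau $C_1\cdots C_g$ as follows. If
$x$ is greater than the last letter of $C_1$, it is added at the bottom of $C_1$.
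Otherwise, if $C_1$ has height $k$, we apply $k-1$ plactic moves to $\w(C_1)x$
from right to left. This gives a word $y\,\w(C_1')$. The column $C_1'$ replaces
$C_1$, and $y$ is inserted in $C_2\cdots C_g$. Inserting the letters of a word $w$
one after the other produces a symplectic tableau $P(w)$, and $P(\w(T))=T$
\cite{Lec02,Lec05}. No contraction relation is used.

Let $T$ be a symplectic tableau of weight $\mu$ with $g$ columns. Then
$\mu_1\le g$, and Lecouvey's procedure consists in repeating the following step.
\begin{itemize}
\item \emph{Cocyclage.} If $g\ge2$ and $\mu_1<g$, replace $T$ by $P(\xi\w(T))$.
\item \emph{Reduction.} If $\mu_1=g>0$, then each column contains $\ov n$ and none
contains $n$. Erase the letters $\ov n$ and increase by $1$ every index smaller
than $n$. This gives a symplectic tableau $T_{\$}$ of weight
$(\mu_2,\dots,\mu_n,0)$, which replaces $T$.
\end{itemize}
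The procedure ends with a column $C_T$ of weight $0$, possibly empty \cite{Lec05}.
Let $p(T)$ be the number of cocyclages performed. For a column $C$ of weight $0$,
let $E_C$ be the set of unbarred letters $i\in C$ such that $i+1\notin C$. The
charge is
\begin{equation}\label{defch}
\ch_n(T)=p(T)+2\sum_{i\in E_{C_T}}(n-i).
\end{equation}

\subsection{Graded tableaux and energy}\label{par_graded}

A \emph{graded alphabet} is a totally ordered set whose letters are declared even
or odd. We standardize a word by making equal even letters increase from right to
left and equal odd letters increase from left to right. Ascents, Knuth moves and
column insertion $P$ are defined through the standardization. The tableaux so
obtained have weakly increasing rows and columns. An even letter is never repeated
in a column and an odd letter is never repeated in a row \cite{BR}.

\begin{lemma}\label{lem_transfer}
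Let $F$ map a set of words on $\CZ$, stable under plactic moves, to words of the
same length on a graded alphabet. Suppose that $F$ preserves ascents and sends each
plactic move to the Knuth move at the same position. Then
$F(\w(P(w)))=\w(P(F(w)))$, and $P(w)$ and $P(F(w))$ have the same shape. In
particular $F$ sends the reading of a tableau to the reading of a tableau of the
same shape.
\end{lemma}

\begin{proof}
The two insertion algorithms are described by the same rule. The positions of the
moves and the final shape depend only on the ascents met along the way.
\end{proof}

Let $w$ be a graded word and let $G$ be large. Cut $w$ into factors
$w=w_G\cdots w_2w_1$, possibly empty, in which every position is an ascent. For
each letter $s$ of $w$, let $b_s$ record the numbers $i$ of the factors $w_i$ in
which $s$ occurs. If $s$ occurs $l$ times, we regard $b_s$ as a row of length $l$
when $s$ is odd and as a column of height $l$ when $s$ is even. It is thus a vertex
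of the Kirillov-Reshetikhin crystal $B^{1,l}$ or $B^{l,1}$ of type $A^{(1)}_{G-1}$.
Put $b=\bigotimes_s b_s$, with $s$ increasing from left to right and with
Kashiwara's convention for tensor products. By the symmetry of the RSK
correspondence, two cut words of the same content give vertices of the same
classical component if and only if they have the same tableau $P$. The highest
weight vertices of weight $\lambda'$ correspond to the graded tableaux of shape
$\lambda$, cut into their columns.

We recall the combinatorial $R$-matrix and the local energy $H$ \cite{NY,Shi}. For
rows or columns $y$ and $z$, the pair $R(y\otimes z)=\widetilde z\otimes\widetilde y$
is the unique pair with interchanged shapes and the same plactic product. The
integer $H(y\otimes z)$ is the number of boxes of this product outside the
concatenation of the two shapes. Neither depends on $G$. We have $H\circ R=H$, and
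$R$ is the identity when the two shapes agree. The map $R$ commutes with all the
crystal operators, including the affine operator $\tf_0$, which changes an entry
$G$ into $1$. The energy $H$ is constant on classical components and satisfies
\begin{equation}\label{H0}
H(\tf_0(y\otimes z))-H(y\otimes z)
=\chi(\tf_0\text{ acts on }\widetilde z)-\chi(\tf_0\text{ acts on }z),
\end{equation}
where $\chi$ is $1$ for a true statement and $0$ for a false one.

Move the factor $b_s$ to the left end of $b$ by $R$-matrices, and let $c_s^-$ be the
sum of the local energies of the crossings. Define $c_s^+$ likewise by moving $b_s$
to the right end. The \emph{energy} is $D=\sum_s c_s^-$. These nonnegative integers
are constant on classical components, so they are functions of $P(w)$. The number
$c_s^-(w)$ depends only on the subword of letters $\le s$, and $c_s^+(w)$ only on
the subword of letters $\ge s$. Reversing both the word and the order of the
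alphabet interchanges $c^-$ and $c^+$, because the Sch\"utzenberger involution
reverses plactic products and preserves shapes.

\subsection{Rigged configurations}

For two partitions put $\langle\alpha,\beta\rangle=\sum_{i,j}\min(\alpha_i,\beta_j)$.
An integer $l$ stands for the partition with one part $l$. Consider sequences of
partitions $\eta^{(0)},\eta^{(1)},\dots$ such that
\[
2|\eta^{(0)}|=|\lambda|-|\mu|,\qquad
|\eta^{(a)}|=\sum_{j>a}(\lambda'_j-\mu'_j)\quad(a\ge1).
\]
Let $m_a=\mathrm{card}\{j\le n:\mu_j=a\}$, so that $m_0=n-r$. The vacancy numbers are
\begin{align*}
v^{(0)}_l&=m_0-2\langle l,\eta^{(0)}\rangle+\langle l,\eta^{(1)}\rangle,\\
v^{(1)}_l&=m_1+2\langle l,\eta^{(0)}\rangle-2\langle l,\eta^{(1)}\rangle
+\langle l,\eta^{(2)}\rangle,\\
v^{(a)}_l&=m_a+\langle l,\eta^{(a-1)}\rangle-2\langle l,\eta^{(a)}\rangle
+\langle l,\eta^{(a+1)}\rangle\qquad(a\ge2).
\end{align*}
A \emph{rigged configuration} $(\eta,J)$ is such a sequence in which every part $l$
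of every $\eta^{(a)}$ carries an integer of $[0,v^{(a)}_l]$, its rigging. The
riggings of equal parts of $\eta^{(a)}$ are not ordered. Let $\RC(\lambda,\mu)$ be
the set of rigged configurations, let $|J^{(a)}|$ be the sum of the riggings of
$\eta^{(a)}$, and put
\[
\cc_a=\langle\eta^{(a)},\eta^{(a)}\rangle-\langle\eta^{(a)},\eta^{(a+1)}\rangle+|J^{(a)}|,
\qquad
\cc(\eta,J)=2\,\cc_0+\sum_{a\ge1}\cc_a .
\]

\begin{theorem}[\cite{GILL,OSS}]\label{th_fermi}
For type $C_n$ we have
\[
K_{\lambda,\mu}(q)=\sum_{(\eta,J)\in\RC(\lambda,\mu)}q^{\cc(\eta,J)}.
\]
\end{theorem}

Indeed, choose $g>\max(\lambda_1,\mu_1,2)$. By \cite[Theorem 4.1]{GILL},
$K_{\lambda,\mu}(q)$ is the one-dimensional sum of type $A^{(2)}_{2g-1}$ for the
crystal $\bigotimes_{j=1}^nB^{g-\mu_j,1}$ and the highest weight
$(n-\lambda'_g,\dots,n-\lambda'_1)$. By \cite{OSS} this sum equals the fermionic
formula conjectured in \cite{HKOTT}. That formula is the sum above, with
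$\eta^{(a)}$ attached to the node $g-a$.

Now fix $\nu=\eta^{(0)}$ and forget its riggings and vacancy numbers. The remaining
data $(\eta^{(a)},J^{(a)})_{a\ge1}$ are exactly the rigged configurations of type
$A$ for the highest weight $\lambda'$ and the crystal $B_{\nu,\mu}$. Here
$B_{\nu,\mu}$ is the tensor product, in any order, of the columns $B^{\mu_j,1}$,
$j\le r$, and of two copies of each row $B^{1,\nu_k}$.

\begin{theorem}[\cite{KSS}, see also \cite{OSS,Sak}]\label{th_KSS}
There is a bijection $\Phi$ from the highest weight vertices $b$ of weight
$\lambda'$ in $B_{\nu,\mu}$ onto these rigged configurations of type $A$, such that
for every $l\ge1$
\[
D(b)=\sum_{a\ge1}\cc_a,\qquad D(b\otimes1^l)=D(b)+\langle l,\eta^{(1)}\rangle .
\]
Moreover $D$ is unchanged when factors are permuted by $R$-matrices.
\end{theorem}

The map $\Phi$ is the bijection of \cite{KSS} followed by the complementation of the
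riggings with respect to the vacancy numbers. The second equality follows from the
first, which holds for any product of rectangles. Indeed, appending the row $1^l$
does not change the output of the algorithm of \cite{KSS}, while it increases
$v^{(1)}_i$ by $\min(i,l)$.

\section{Cocyclage and energy for type $A$}\label{sec_A}

\subsection{Two lemmas on graded tableaux}

The first lemma is a letter by letter form of the classical relation between
cocyclage and energy \cite{NY,Shi}.

\begin{lemma}\label{lem_cyc}
Let $S$ be a graded tableau with $g$ columns.

\noindent$\mathrm{(i)}$ Suppose that $g\ge2$ and that every even letter occurs fewer
than $g$ times. If $x$ is the first letter of $\w(S)$, then
$c_s^-(\xi\w(S))=c^-_s(\w(S))-\delta_{s,x}$ for every $s$.

\noindent$\mathrm{(ii)}$ If an even letter $s$ occurs $g$ times, then $c^-_s=0$, and
erasing $s$ does not change the other numbers $c^-$.

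\noindent$\mathrm{(iii)}$ If $g=1$, all the $c^{\pm}_s$ vanish.
\end{lemma}

\begin{proof}
$\mathrm{(i)}$ Take $G=g+2$. Let $b^0$ be the vertex obtained by cutting $\w(S)$ so
that $w_{i+1}$ is the $i$-th column and $w_1$, $w_G$ are empty. Then
$b^1=\tf_{g+1}(b^0)$ is obtained by moving $x$ from $w_{g+1}$ to $w_G$, and
$\tf_0(b^1)$ by moving it from $w_G$ to $w_1$. Thus $b^1$ is a cutting of $\w(S)$
and $\tf_0(b^1)$ is a cutting of $\xi\w(S)$. In any reordering of $b^1$, the operator
$\tf_0$ acts on the factor which contains the unique entry $G$. Sum (\ref{H0}) over
the crossings which bring $b^1_s$ to the left end. The sum telescopes:
\[
c_s^-(\tf_0(b^1))-c^-_s(b^1)
=\chi(\text{the new first factor contains }G)-\delta_{s,x}.
\]
Now $b^0$ has no entry $1$ and is killed by the $\te_i$, $i\ge2$. The same holds for
the first factor of any reordering of $b^0$. This factor is therefore a row $2^l$ or
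a column $\{2,\dots,l+1\}$ with $l<g$. It has no entry $g+1$, so $\tf_{g+1}$ does not
act on it, and the first term vanishes.

$\mathrm{(ii)}$ Cut $\w(S)$ into its columns. All entries are at most $g$, and
$b_s=\{1,\dots,g\}$ is central in the plactic monoid on $g$ letters. Hence $R$ simply
transposes $b_s$ with any other factor, and the local energy is $0$.

$\mathrm{(iii)}$ All entries are equal to $1$.
\end{proof}

\begin{lemma}\label{lem_sum}
In the situation of Theorem \ref{th_KSS}, let $b_s$ be a row of length $l$. Then
$c^-_s(b)+c^+_s(b)=\langle l,\eta^{(1)}\rangle$.
\end{lemma}

\begin{proof}
Move $b_s$ to the right end. This gives a vertex $\widetilde b$ with last factor
$y\in B^{1,l}$. By Theorem \ref{th_KSS},
$\langle l,\eta^{(1)}\rangle=D(\widetilde b\otimes1^l)-D(\widetilde b)$, which is the
energy collected when the last factor of $\widetilde b\otimes1^l$ is moved to the
left end. At the first crossing $R$ is the identity and $H(y\otimes1^l)=0$. The moving
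factor is then $y$. It retraces the crossings which define $c^+_s$, and then performs
those which define $c^-_s$.
\end{proof}

\section{Labelling the words of weight $0$}\label{sec_lab}

\subsection{Exchanges}

It will be convenient to enlarge $\CZ$ by \emph{central} letters $a_r<\dots<a_1$,
placed between the barred and the unbarred letters. They have no bar, no index and no
weight. The moves (R1)--(R4) keep their meaning. There are now three \emph{kinds} of
letters, ordered as barred $<$ central $<$ unbarred.

An \emph{exchange} acts on two adjacent letters of different kinds. If one of them is
central, it transposes them. Otherwise it is given by
\begin{equation}\label{exch}
\ov a\,b\longleftrightarrow b\,\ov a\quad(a\ne b),\qquad
\ov a\,a\longleftrightarrow(a+1)\,\ov{(a+1)} .
\end{equation}
The \emph{separated form} of a word on $\CZ$ is obtained by moving its unbarred letters
to the left, one after the other, by exchanges. This never lowers an index.

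\begin{lemma}\label{lem_exch}
$\mathrm{(i)}$ The exchanges (\ref{exch}) commute with all the $\te_i$ and $\tf_i$.

\noindent$\mathrm{(ii)}$ Let $u$ be a word of at most three unbarred letters, and
suppose that exchanges transform $\ov c\,u$ into $u'\,\ov{c'}$. Then $u$ and $u'$ have
the same ascents. If a Knuth move, in either direction, is applied to $u$, then $u'$
undergoes the corresponding Knuth move and $c'$ is unchanged.
\end{lemma}

\begin{proof}
$\mathrm{(i)}$ The $i$-string $\ov{(i+1)}\,i\to\ov i\,i\to\ov i\,(i+1)$ is sent to the
$i$-string $i\,\ov{(i+1)}\to(i+1)\ov{(i+1)}\to(i+1)\,\ov i$. The words
$\ov{(i+1)}(i+1)$ and $\ov{(i-1)}(i-1)$ and their images are killed by $\te_i$ and
$\tf_i$. In every other case at most one letter has a sign and the exchange is a
transposition.

$\mathrm{(ii)}$ Choose $K\ge2$ such that all indices of the two words lie in $[-K,K]$.
By $\mathrm{(i)}$ we may apply the $\te_i$, $-K\le i<K$, until they kill both words.
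They then kill the prefixes $\ov c$ and $u'$. Hence $c=K$, and the letters of $u'$, and
so those of $u$, are at most $2-K$. All exchanges are now transpositions and the
assertion is clear.
\end{proof}

The admissibility of the columns enters the proof only through the next lemma.

\begin{lemma}\label{lem_adm}
If $T$ is an $n$-symplectic tableau on $\CZ$, all indices in the separated form of
$\w(T)$ are at most $n$.
\end{lemma}

\begin{proof}
Let $N$ be the number of boxes of $T$ and let $K$ be large. The operators $\te_i$,
$-K\le i<n$, commute with separation and do not affect the presence of indices greater
than $n$. So we may assume that they kill $\w(T)$. The weight of each prefix is then a
weakly increasing function of the index on $[-K,n]$, with at most $N$ nonzero values.
Hence every letter is either \emph{low}, of index $<N-K$, or \emph{high}, of index
$>n-N$. The weight of a prefix at a high index is nonnegative.

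Suppose that there is a high unbarred letter. Let $a$ be the first one in $\w(T)$, and
let $C_j$ be its column. The high letters read before $a$ are the high barred letters of
$C_j,C_{j+1},\dots$. They form a semistandard tableau whose reading is a lattice word, so
its $k$-th row consists of letters $\ov{n+1-k}$. It contains $\ov a$, since the weight at
$a$ remains nonnegative. Thus $C_j$ contains $\ov n,\dots,\ov a$ and $a$, and it is not
$n$-admissible. This is a contradiction.

So all unbarred letters are low. Separation raises each index by at most $N$. Since $K$
is large, the high barred letters are only transposed, and no index exceeds $n$.
\end{proof}

\subsection{The growth diagram of a word}\label{par_growth}

A \emph{configuration} is a sequence of integers $X=(X_1\le\dots\le X_\ell)$, viewed as
the sites of $\ell$ particles. The letter $a$ moves a particle from $a-1$ to $a$, and the
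letter $\ov a$ moves a particle from $a$ to $a-1$. A letter thus adds a particle to the
site $i$ or removes one according to its sign for $\te_i$. Hence a word $w$ can be
performed from $X$, from left to right, if and only if each site $i$ holds at least
$\varepsilon_i(w)$ particles. This condition is invariant under exchanges and plactic
moves.

Each move changes a single coordinate $X_k$, and we call $k$ its \emph{label}. The label
of an unbarred letter $a$ is the number of particles at sites $<a$ just before the move.
In particular, transposing two distinct adjacent unbarred letters does not change their
labels.

\begin{lemma}\label{lem_three}
Perform at most three consecutive unbarred letters. The word of letters, regarded as even,
and the word of labels, regarded as odd, have the same standardization. A Knuth move on the
letters induces the Knuth move on the labels.
\end{lemma}

\begin{proof}
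Suppose that $a$ is performed before $b$. Let $N_c$ be the number of particles at sites
$<c$ just before $a$ is performed. The label of $a$ is $N_a$. The label of $b$ is $N_b$
minus the number of letters equal to $b$ performed in the meantime, $a$ included. If $b=a$
this is smaller than $N_a$. If $b<a$ then $N_b<N_a$, because there is a particle at $a-1$.
If $b>a$, the label of $b$ is $N_b\ge N_a$ unless the three letters are $abb$. In that case
two particles leave $b-1$ and at most one was brought there by $a$. So $N_b>N_a$, and the
label $N_b-1$ is again at least $N_a$. This proves the first assertion. The second follows,
since a Knuth move transposes two distinct adjacent letters.
\end{proof}

Let $w$ be a word of weight $0$ with $m>0$ unbarred letters, and ignore its central letters
for the moment. Let $X(0,0)$ be the configuration with exactly $\varepsilon_i(w)$ particles
at each site $i$. Performing $w$ leads back to $X(0,0)$, and every site is empty at some
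moment. This last property shows that the configuration reached after the first letter is
the one attached to $\xi w$.

Draw $w$ as a path in $\mathbb{Z}^2$ from $(0,0)$ to $(m,-m)$, with a step to the right for
each unbarred letter and a step down for each barred letter. Repeat the path periodically in
both directions. There is a unique way to put letters on all the edges of $\mathbb{Z}^2$ so
that, in each unit square, the lower left path and the upper right path are related by
(\ref{exch}). We obtain configurations $X(i,j)$ at all vertices, with $X(i+m,j-m)=X(i,j)$.
Increasing $i$ or $j$ by $1$ moves one particle up by one site, so every edge has a label.
We call this the \emph{diagram} of $w$.

Consider a unit square with lower left path $\ov a\,b$. If $a\neq b$, opposite edges have
the same label. If $a=b$, the left and bottom edges have the same label $k$, and the top and
right edges have the same label $k'\ge k$. Therefore the label of the edge from $(i-1,j)$ to
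$(i,j)$ weakly increases with $j$. It is bounded by $\ell$, so it has a limit $u_i$. Likewise
the label of the edge from $(i,j-1)$ to $(i,j)$ has a limit $u'_j$ as $i\to+\infty$. By
periodicity, $u$ and $u'$ have period $m$, and all labels equal their limits as soon as $i+j$
is large.

Since $X(i+m,j)=X(i,j+m)$, each $k$ occurs the same number $\nu_k$ of times in a period of $u$
and in a period of $u'$. There is a vector $d=d(w)\in\mathbb{Z}^\ell$ such that
\[
X(tm,0)=d+t\nu\qquad\text{for large }t,
\]
and consequently $\nu_1\le\dots\le\nu_\ell$. Moreover $\nu_1>0$. Indeed, for large $t$ the word
read along $(tm,0)\to(tm+m,0)\to(tm+m,-m)$ is obtained from $w$ by exchanges and rotations. So
every site is empty somewhere along this path, and no particle stays at rest.

Let $\Psi(w)$ be obtained from $w$ by replacing each unbarred letter by $\bk$ and each barred
letter by $\ov\bk$, where $k$ is the limit label of its edge. Central letters are kept. This is
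a word on the graded alphabet
\[
\ov{\boldsymbol\ell}<\dots<\ov{\mathbf 1}<a_r<\dots<a_1<\mathbf 1<\dots<\boldsymbol\ell ,
\]
in which the central letters are even and the others are odd. The letters $\bk$ and $\ov\bk$
both occur $\nu_k$ times. If $m=0$ we put $\ell=0$ and $\Psi(w)=w$.

For a word without central letters, let $w^*$ be obtained by reversing $w$ and interchanging
barred and unbarred letters. Its diagram is the transpose of that of $w$. Hence
\begin{equation}\label{star}
\Psi(w^*)=\Psi(w)^*,\qquad d(w^*)=d(w).
\end{equation}

\begin{proposition}\label{prop_Psi}
$\mathrm{(i)}$ The pair $(\Psi(w),d(w))$ determines $w$.

\noindent$\mathrm{(ii)}$ We have $\Psi(\xi w)=\xi\Psi(w)$. Passing from $w$ to $\xi w$ adds $1$
to $d_k$ if $\Psi(w)$ begins with $\bk$, subtracts $1$ from $d_k$ if it begins with $\ov\bk$, and
makes no other change in $d$.

\noindent$\mathrm{(iii)}$ An exchange in $w$ transposes the corresponding letters of $\Psi(w)$ and
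preserves $d$.

\noindent$\mathrm{(iv)}$ The map $\Psi$ preserves ascents and sends plactic moves to Knuth moves.
Plactic moves preserve $d$.
\end{proposition}

\begin{proof}
The pair $(\Psi(w),d)$ determines the path, the central letters, and $X(i,j)$ for large $i+j$. As
(\ref{exch}) is invertible, it determines the whole diagram. This gives $\mathrm{(i)}$. A rotation
only moves the origin of the diagram, and an exchange only modifies the path. This gives
$\mathrm{(ii)}$ and $\mathrm{(iii)}$.

For $\mathrm{(iv)}$, consider first two adjacent letters. If their kinds differ, or if both are
central, there is nothing to prove. If both are unbarred, Lemma \ref{lem_exch} shows that the letters
on the two edges directly above them, at any height, form an ascent exactly when they do. Lemma
\ref{lem_three} then applies at a large height. The barred case follows from (\ref{star}). So $\Psi$
preserves ascents.

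Next consider a Knuth move, in either direction, on three unbarred letters. They span a vertical strip
of width $3$. Apply the Knuth move at every height in this strip and in its periodic translates. By
Lemma \ref{lem_exch} we obtain the diagram of the new word, and nothing changes outside the interior of
the strips. In particular $d$ is unchanged. By Lemma \ref{lem_three} the limit labels undergo the Knuth
move. Three barred letters are treated by (\ref{star}), and the case of three central letters is
trivial.

Finally consider a plactic move on $abx$, where the kinds are not all equal. Then $b$ has the greatest
kind. If the kind of $a$ is smaller than that of $x$, the move is (R1) or (R3), which is the exchange of
the first two letters. If it is greater, the move is (R2) or (R4), which is the exchange of the last two.
In both cases the Knuth move on $\Psi(w)$ is the transposition of the same positions, and we conclude by
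$\mathrm{(iii)}$.

Suppose that $a$ and $x$ have the same kind, and let $b'a'x$ be the result of exchanging $a$ and $b$. We
claim that the plactic move is this exchange if $a'<x$, and the exchange of the last two letters
otherwise. If $a\ne\ov b$, then $a'=a$ and this is read from (R1), (R2) and (R4). If $a=\ov b$, then
$a'<x$ means $\ov b\le x$, and it is read from (R3) and (R2). Now $\Psi$ preserves ascents and satisfies
$\mathrm{(iii)}$. So $a'<x$ holds exactly when, in the standardization of $\Psi(w)$, the letter replacing
$a$ is smaller than the letter replacing $x$. This is the condition for the Knuth move to transpose the
first two letters rather than the last two, and we conclude again by $\mathrm{(iii)}$.
\end{proof}

For $m>0$ and $1\le k\le\ell$ we define
\begin{equation}\label{defpi}
\begin{split}
\tp(w)&=X_\ell(m,0),\\
\pi_k(w)&=d_k+(2\ell-2k+1)\nu_k-c^+_{\bk}(\Psi(w))-c^-_{\ov\bk}(\Psi(w)).
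\end{split}
\end{equation}
The configuration $X(m,0)$ is the one reached after the unbarred letters of the separated form. Note that
$c^+_{\bk}$ depends only on the unbarred subword of $\Psi(w)$, and $c^-_{\ov\bk}$ only on the barred
subword.

\subsection{Columns}\label{par_col}

We identify a column with its reading.

\begin{proposition}\label{prop_col}
Let $C$ be a nonempty column of weight $0$ on $\CZ$, with smallest index $i_{\min}$. Then
$\ell=\mathrm{card}\,E_C$, and the integers $\pi_k=\pi_k(C)$ satisfy:

\noindent$\mathrm{(i)}$ $\pi_k\le\pi_{k+1}$ whenever $\nu_k=\nu_{k+1}$;

\noindent$\mathrm{(ii)}$ $\sum_{i\in E_C}i=\sum_k\pi_k-\langle\nu,\nu\rangle$;

\noindent$\mathrm{(iii)}$ $\tp(C)=\max_k\pi_k$;

\noindent$\mathrm{(iv)}$ $i_{\min}-1=\min_k\,(\pi_k-2\langle\nu_k,\nu\rangle)$.
\end{proposition}

\begin{proof}
The word $\Psi(C)$ is a column, so $\pi_k=d_k+(2\ell-2k+1)\nu_k$. Write the set $Z_0$ of indices of $C$ as
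a union of maximal intervals $(y_k^{-1},y_k^0]$, in increasing order. The sign rule shows that
$\varepsilon_i(C)$ is $1$ for $i\in E_C$ and $0$ otherwise. So $X(0,0)=y^0$ and $\ell=\mathrm{card}\,E_C$.
The sum of the coordinates of $X(tm,0)$ increases by $m=|\nu|$ when $t$ increases by $1$. Hence
$\sum_kd_k=\sum_ky^0_k$. Since $\sum_k(2\ell-2k+1)\nu_k=\langle\nu,\nu\rangle$, this proves
$\mathrm{(ii)}$.

Let us separate $C$. When the letter $s$ is moved to the left, it meets a maximal run of barred letters of
indices $s,\dots,b$. It raises each of them by $1$ and leaves as $b+1$. Thus, in the set of indices of the
barred letters, $s$ jumps to the first free site above it. The elements of $Z_0$ jump in increasing order.
This is the box-ball rule of Takahashi and Satsuma \cite{TS}. If $Z_1$ is the set of landing sites, the
separated form is a rotation of the column with index set $Z_1$. By iteration we obtain sets $Z_t$ for
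$t\ge0$.

The gap above the $k$-th interval of $Z_t$ receives, in its lowest sites, as many as possible of the
elements of the first $k$ intervals which have not landed earlier. It receives at least one. So $Z_{t+1}$
has the $\ell$ maximal intervals $(y_k^t,y_k^{t+1}]$, where $y^t=X(tm,0)$ and
\[
y^{t+1}_k-y^t_k=\min\Big(y^{t-1}_{k+1}-y^t_k,\ \sum_{j\le k}(y^t_j-y^{t-1}_j)
-\sum_{j<k}(y^{t+1}_j-y^t_j)\Big),
\]
with $y^t_{\ell+1}=+\infty$. In terms of $Y^t_k=y^t_1+\dots+y^t_k$ this reads
\begin{equation}\label{toda}
Y_k^{t+1}+Y_k^{t-1}=\min\big(2Y^t_k,\ Y^{t+1}_{k-1}+Y^{t-1}_{k+1}\big)
\qquad(1\le k\le\ell,\ t\ge0).
\end{equation}
Put $\beta_k=d_k-2\sum_{j<k}\nu_j$, so that
\[
\pi_k=\beta_k+\nu_k+2\sum_{j\ne k}\min(\nu_j,\nu_k)=\beta_k-\nu_k+2\langle\nu_k,\nu\rangle .
\]
If $\nu_k=\nu_{k+1}$, the inequality $y_k^{t+1}\le y^{t-1}_{k+1}$ for large $t$ gives
$\beta_k\le\beta_{k+1}$. This proves $\mathrm{(i)}$.

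We claim that for all $t\ge-1$
\begin{equation}\label{tau}
Y^t_k=\min_{\mathrm{card}\,I=k}\Big(\sum_{i\in I}(\beta_i+t\nu_i)
+2\sum_{i<j\text{ in }I}\min(\nu_i,\nu_j)\Big),
\end{equation}
where $I\subset\{1,\dots,\ell\}$. This is the known solution of the ultradiscrete Toda equation \cite{NTS},
and we recall the argument. Let $z$ be an indeterminate. Put $M_t=\sum_iz^{\beta_i}(iz^{\nu_i})^t$ and
$\tau^t_k=\det(M_{t+a+b})_{0\le a,b<k}$. The Cauchy-Binet formula gives
\[
\tau^t_k=\sum_{\mathrm{card}\,I=k}\ \prod_{i\in I}z^{\beta_i}(iz^{\nu_i})^t
\prod_{i<j\text{ in }I}(iz^{\nu_i}-jz^{\nu_j})^2 .
\]
Every term has a positive lowest coefficient, so the order of $\tau^t_k$ at $z=0$ is the right-hand side of
(\ref{tau}). The Desnanot-Jacobi identity
$\tau_k^{t+1}\tau_k^{t-1}=(\tau_k^t)^2+\tau_{k-1}^{t+1}\tau_{k+1}^{t-1}$ shows that these orders satisfy
(\ref{toda}). For large $t$ the minimum in (\ref{tau}) is attained at $I=\{1,\dots,k\}$, because $\beta$
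weakly increases along equal parts of $\nu$. Its value is $\sum_{j\le k}(d_j+t\nu_j)=Y^t_k$. Finally
(\ref{toda}) determines $Y^{t-1}$ from $Y^t$ and $Y^{t+1}$, by descending induction on $k$. This proves the
claim.

By (\ref{tau}), $\tp(C)=Y^1_\ell-Y^1_{\ell-1}=\max_k\pi_k$ and
$i_{\min}-1=Y_1^{-1}=\min_k(\beta_k-\nu_k)$. These are $\mathrm{(iii)}$ and $\mathrm{(iv)}$.
\end{proof}

\begin{example}
For $C=\ov4\,\ov2\,\ov1\,1\,2\,4$ we find $Z_1=\{3,5,6\}$ and $Z_2=\{4,7,8\}$. Hence $\nu=(1,2)$, $d=(2,4)$
and $\pi=(5,6)$. The smallest rank for which $C$ is admissible is $6=\tp(C)$.
\end{example}

\subsection{The highest particle}

Assertion $\mathrm{(iii)}$ extends to all words. To see this we cycle the barred and the unbarred letters
separately, in opposite directions.

\begin{proposition}\label{prop_top}
For every word $w$ of weight $0$ with $m>0$, we have $\tp(w)=\max_k\pi_k(w)$.
\end{proposition}

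\begin{proof}
Both sides ignore central letters, so we assume that there are none. The numbers $\tp(w)$ and $\pi_k(w)$ are
invariant under exchanges. They are also invariant under $w\mapsto w^*$, by (\ref{star}), the equality
$X(0,m)=X(m,0)$ and the symmetry between $c^-$ and $c^+$.

Take $w=uv$ in separated form, with $v$ barred, and write $\Psi(w)=u^\circ v^\circ$. Plactic moves inside $v$
preserve $X(m,0)$, $d$, $u^\circ$ and $P(v^\circ)$. So we may assume that $v$ is the reading of a semistandard
tableau. By Proposition \ref{prop_Psi} and Lemma \ref{lem_transfer}, $v^\circ$ is the reading of a graded
tableau of the same shape.

Suppose that this shape has at least two columns. Bring the first letter of $v$ to the front of $w$ by
exchanges, and rotate. The new word $w'$ is read along $(0,-1)\to(m,-1)\to(m,-m-1)$, and
$\Psi(w')=u^\circ\xi(v^\circ)$. If $v^\circ$ begins with $\ov\bk$, then $d_k$ decreases by $1$. By Lemma
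\ref{lem_cyc} so does $c^-_{\ov\bk}$, and the other $c^-$ of barred letters are unchanged. Hence all the
$\pi_j$ are preserved, while $D(v^\circ)$ decreases by $1$.

We also have $\tp(w')=X_\ell(m,-1)$. Let $\ov a$ be the first letter of $v$. It is the top of the last column,
and it moves a particle down from the site $a$. The top of the first column is read later and has index at
least $a$. Particles only descend along $v$, so $X(m,-1)$ still has a particle at a site $\ge a$. Therefore
$X_\ell(m,-1)=X_\ell(m,0)$, that is, $\tp(w')=\tp(w)$.

Since $D\ge0$, repeating this operation leads to a word for which $v^\circ$ is a column, with $u^\circ$
unchanged. Apply $*$ and proceed in the same way with the other half. We reach a word for which both $u^\circ$
and $v^\circ$ are columns. Move its barred letters to the front by exchanges. As $\Psi$ preserves ascents, the
result is a column of weight $0$, and Proposition \ref{prop_col} applies.
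\end{proof}

\section{The charge formula}\label{sec_main}

\subsection{Words of arbitrary dominant weight}

We use the Weyl group to turn the weight into central letters. Let $w$ be a word of weight $\mu$ on $\CZ$. For
large $K$ put
\[
\sigma_K=\gamma_r\cdots\gamma_2\gamma_1,\qquad\gamma_j=s_{j-K}s_{j-K+1}\cdots s_{n-1}.
\]
Thus $\gamma_1$ carries the weight $\mu_1$ from the index $n$ to the index $1-K$. Then $\gamma_2$ carries
$\mu_2$, which is now at $n$, to the index $2-K$, and so on.

Fix $i_0<n$ smaller than all the indices of $w$. When $s_{i_0}$ is applied in the course of $\gamma_j$, the word
has no letter of index $i_0$. So $s_{i_0}$ changes $\mu_j$ letters $\ov{i_0+1}$ into $\ov{i_0}$, and the
remaining reflections of $\gamma_j$ merely rename these letters. Hence $\sigma_K(w)$ is a shuffle of $\mu_j$
letters $\ov{j-K}$, for $j=1,\dots,r$, with a word of weight $0$ whose indices exceed $i_0$. Replace each
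$\ov{j-K}$ by the central letter $a_j$. We obtain a word $\Theta(w)$ of weight $0$ which does not depend on $K$.

\begin{lemma}\label{lem_Theta}
$\mathrm{(i)}$ The map $\Theta$ is injective, preserves ascents, and commutes with $\xi$ and with plactic moves.

\noindent$\mathrm{(ii)}$ If a reduction applies to $T$, then $\Theta(\w(T_{\$}))$ is obtained from $\Theta(\w(T))$
by erasing the letters $a_1$ and renumbering the other central letters.

\noindent$\mathrm{(iii)}$ If $T\in B(\lambda)_\mu$ and $|\lambda|>|\mu|$, then $\tp(\Theta(\w(T)))\le n$.
\end{lemma}

\begin{proof}
$\mathrm{(i)}$ The map $\sigma_K$ has these properties. For large $K$ the letters $\ov{j-K}$ compare with the
others as the central letters do, and the unbarred letters $j-K$ do not occur.

$\mathrm{(ii)}$ Suppose that each column contains $\ov{i+1}$ and none contains $i+1$. The signs of a column for
$s_i$ are $+$, $+-$, $++$ or $+-+$. All minus signs cancel within their columns, so $s_i$ changes every remaining
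plus sign. Afterwards each column contains $\ov i$ and none contains $i$, and the former letters of index $i$ have
become letters of index $i+1$. Applying this for $i=n-1,\dots,1-K$, we see that $\gamma_1(\w(T))$ is $\w(T_{\$})$
with a letter $\ov{1-K}$ inserted in each column. The reflections in $\gamma_2,\dots,\gamma_r$ ignore these letters.

$\mathrm{(iii)}$ The word $\sigma_K(\w(T))$ is the reading of an $n$-symplectic tableau on $\CZ$. By Lemma
\ref{lem_adm} its separated form has no index greater than $n$. The letters $\ov{j-K}$ are only transposed during
separation. So the same bound holds for the separated form of the noncentral part of $\Theta(\w(T))$. A particle of
$X(0,0)$ at the site $i$ requires a letter $\ov i$ or $i+1$ in this form, so $i\le n$. Performing letters $\le n$
keeps all particles at sites $\le n$.
\end{proof}

\subsection{The bijection with rigged configurations}

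Let $T\in B(\lambda)_\mu$ and put $w=\Theta(\w(T))$. Let $\nu$ and $d$ be the data attached to $w$ in Paragraph
\ref{par_growth}. By Lemma \ref{lem_Theta}, Proposition \ref{prop_Psi} and Lemma \ref{lem_transfer}, $\Psi(w)$ is the
reading of a graded tableau $S$ of shape $\lambda$. It corresponds to a highest weight vertex $b$ of weight $\lambda'$
in $B_{\nu,\mu}$. We define $\Omega(T)=(\eta,J)$ as follows:
\begin{itemize}
\item $(\eta^{(a)},J^{(a)})_{a\ge1}=\Phi(b)$;
\item $\eta^{(0)}$ has the parts $\nu_1,\dots,\nu_\ell$, and the part $\nu_k$ carries the rigging $J_k=n-\pi_k(w)$.
\end{itemize}

\begin{theorem}\label{th_main}
Let $n\ge1$, and let $\lambda$ and $\mu$ be partitions with at most $n$ parts. The map $\Omega$ is a bijection from
$B(\lambda)_\mu$ onto $\RC(\lambda,\mu)$, and $\ch_n(T)=\cc(\Omega(T))$. Consequently
\[
K_{\lambda,\mu}(q)=\sum_{T\in B(\lambda)_\mu}q^{\ch_n(T)}.
\]
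\end{theorem}

\begin{proof}
$\mathbf{1:}$ \emph{Following the procedure.} Apply $\Psi\Theta$ to each tableau met in the procedure of Paragraph
\ref{par_charge}. We get graded tableaux of the same shapes, all with the same $\nu$.

At a cocyclage, the current graded tableau $S'$ is replaced by $P(\xi\w(S'))$, by Lemma \ref{lem_transfer}. The
multiplicities of its even letters are the parts of the current weight, and they are smaller than the number of columns.
So Lemma \ref{lem_cyc}\,(i) applies. If $s$ is the rotated letter, then $c_s^-$ decreases by $1$ and the other $c^-$ are
unchanged. The vector $d$ changes as in Proposition \ref{prop_Psi}\,(ii).

At a reduction, an even letter which occurs in every column is erased, by Lemma \ref{lem_Theta}\,(ii). This does not
change $d$. By Lemma \ref{lem_cyc}\,(ii), the erased letter has $c^-=0$ and the other $c^-$ are unchanged.

At the end the graded tableau is a column, and all the $c^-$ vanish. Therefore $c^-_s(b)$ is the number of cocyclages in
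which the letter $s$ is rotated. It follows that
\begin{equation}\label{track}
p(T)=D(b)=\sum_{a\ge1}\cc_a,\qquad d_k(C_T)=d_k+c^-_{\bk}(b)-c^-_{\ov\bk}(b).
\end{equation}
By (\ref{defpi}) we get $\pi_k(C_T)=\pi_k(w)+c^-_{\bk}(b)+c^+_{\bk}(b)$. Lemma \ref{lem_sum} now gives
\begin{equation}\label{key}
J_k=n-\pi_k(C_T)+\langle\nu_k,\eta^{(1)}\rangle .
\end{equation}

$\mathbf{2:}$ \emph{The statistic.} By Proposition \ref{prop_col}\,(ii) and (\ref{key}),
\[
\sum_{i\in E_{C_T}}(n-i)=\sum_k(n-\pi_k(C_T))+\langle\nu,\nu\rangle
=|J^{(0)}|-\langle\nu,\eta^{(1)}\rangle+\langle\nu,\nu\rangle=\cc_0 .
\]
This also holds when $C_T$ is empty. With (\ref{defch}) and (\ref{track}) we obtain $\ch_n(T)=\cc(\Omega(T))$.

$\mathbf{3:}$ \emph{The bounds on the riggings.} Counting the letters of $S$ gives $2|\nu|=|\lambda|-|\mu|$. By
Proposition \ref{prop_top} and Lemma \ref{lem_Theta}\,(iii), we have $\pi_k(w)\le\tp(w)\le n$. So $J_k\ge0$.

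For the upper bound, note that a plactic move never lowers the smallest index of a word: in (R4) the letter $a$ has index
at most $b-1$. All indices of $T$ are at least $1$. If they are all at least $j$ before the $j$-th reduction, they are all
at least $j+1$ after it, because $j\le n$. There are $r$ reductions, so all indices of $C_T$ exceed $r$. Proposition
\ref{prop_col}\,(iv) gives $\pi_k(C_T)\ge r+2\langle\nu_k,\nu\rangle$. By (\ref{key}),
\[
J_k\le n-r-2\langle\nu_k,\nu\rangle+\langle\nu_k,\eta^{(1)}\rangle=v^{(0)}_{\nu_k}.
\]
Thus $\Omega(T)\in\RC(\lambda,\mu)$.

$\mathbf{4:}$ \emph{Bijectivity.} From $\Omega(T)$ we recover $\nu$ and $b$, hence $\Psi(w)$. By (\ref{key}) and Proposition
\ref{prop_col}\,(i), the $J_k$ weakly decrease along equal parts of $\nu$. So we recover each $J_k$, and then $d$ by
(\ref{defpi}). By Proposition \ref{prop_Psi}\,(i) and Lemma \ref{lem_Theta}\,(i) this determines $T$. Hence $\Omega$ is
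injective. By (\ref{card}) and Theorem \ref{th_fermi}, the sets $B(\lambda)_\mu$ and $\RC(\lambda,\mu)$ both have
$K_{\lambda,\mu}(1)$ elements. So $\Omega$ is a bijection, and the formula follows from Step 2 and Theorem \ref{th_fermi}.
\end{proof}

\begin{example}
We take $n=3$ and two tableaux considered in \cite{Lec05}.
\begin{enumerate}
\item Let $T$ have shape $(2,2)$, weight $0$ and reading $\ov1\,3\,\ov3\,1$. Then $\nu=(1,1)$, $d=(1,2)$ and
$\Psi(w)=\ov{\mathbf1}\,\mathbf2\,\ov{\mathbf2}\,\mathbf1$. So $b=1\otimes2\otimes1\otimes2$, and the numbers $c^-$ of
the four factors are $0,1,1,2$. By (\ref{track}), $p(T)=4$ and $d(C_T)=(1,4)$, in agreement with
$C_T=\ov4\,\ov1\,1\,4$. We find $\pi(w)=(2,3)$, $\eta^{(1)}=(1,1)$ and $(J_1,J_2)=(1,0)$. Hence
$\ch_3(T)=4+2(4-4+1)=6$.

\item Let $T$ have shape $(2,2,1)$, weight $(2,1,0)$ and reading $\ov3\,\ov1\,\ov3\,\ov2\,1$. Then
$w=a_2\,a_1\,\ov2\,a_1\,2$, so $\nu=(1)$ and $d=(2)$. We have $b=1\otimes2\otimes\{1,2\}\otimes1$, with numbers $c^-$
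equal to $0,1,0,1$. Thus $p(T)=2$ and $C_T=\ov3\,3$. Here $\eta^{(1)}=(1)$ and $J_1=0$, so $\ch_3(T)=2+2(1-1+0)=2$.
\end{enumerate}
\end{example}

\subsection{Cyclage graphs of weight $0$}

Let $C$ be a nonempty column of weight $0$ with positive indices. Its cyclage graph $\Gamma(C)$ consists of the symplectic
tableaux $T$ of weight $0$, of any rank and with positive indices, such that $C_T=C$. Its arrows are the cocyclages. It was
observed in \cite{Lec05} that these graphs have different sizes and need not contain a row. We can now describe all of them.
Let $\nu$ be attached to $C$ as in Paragraph \ref{par_col}. Write $\nu\cup\nu$ for the partition in which each $\nu_k$ is taken
twice, and put $\|\alpha\|=\sum_i(i-1)\alpha_i$.

\begin{corollary}\label{cor_graph}
The map $T\mapsto S$ is a shape preserving isomorphism from $\Gamma(C)$ onto the cocyclage graph of all graded tableaux in which
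$\bk$ and $\ov\bk$ occur $\nu_k$ times for each $k$. In particular $\Gamma(C)$ depends only on $\nu$ up to isomorphism, and
\[
\sum_{T\in\Gamma(C)\text{ of shape }\lambda}q^{p(T)}
=q^{\|\nu\cup\nu\|}K^A_{\lambda',\nu\cup\nu}(q^{-1}),
\]
where $K^A$ denotes the Kostka-Foulkes polynomial of type $A$.
\end{corollary}

\begin{proof}
We have seen that the map commutes with cocyclage. It is injective, since by (\ref{track}) the vector $d$ is determined by $S$
and $C$. Conversely, let $S$ be given, with vertex $b$. Define $(\eta^{(a)},J^{(a)})_{a\ge1}$ as $\Phi(b)$, and define $J_k$ by
(\ref{key}) with $C$ in place of $C_T$. For large $n$ we have $J_k\ge0$, and $J_k\le v^{(0)}_{\nu_k}$ by Proposition
\ref{prop_col}\,(iv). Theorem \ref{th_main} provides a tableau $T$ with this rigged configuration. Its graded tableau is $S$, and
$\pi_k(C_T)=\pi_k(C)$ for all $k$ by Proposition \ref{prop_col}\,(i). So $C_T=C$ by Proposition \ref{prop_Psi}\,(i). Finally
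$p(T)=D(b)$, and the generating function of $D$ on the highest weight vertices of a tensor product of rows is the cocharge
Kostka-Foulkes polynomial \cite{NY}.
\end{proof}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i)}$ The columns $\ov3\,\ov1\,1\,3$, $\ov2\,\ov1\,1\,2$ and $\ov3\,\ov2\,\ov1\,1\,2\,3$ give $\nu=(1,1)$, $(2)$
and $(3)$. The corollary predicts graphs with $10$, $3$ and $4$ vertices, as drawn in \cite{Lec05}. The graph $\Gamma(C)$ contains a
row exactly when all the $\nu_k$ equal $1$.

\noindent$\mathrm{(ii)}$ By (\ref{track}), the charge can be computed without performing any cocyclage:
\[
\ch_n(T)=D(b)+2\sum_{k=1}^{\ell}\big(n-d_k-c^-_{\bk}(b)+c^-_{\ov\bk}(b)\big).
\]

\end{document}
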